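\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}_0}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Sharp asymptotics of critical metrics on extremal K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(M,L)$ be a polarized manifold of dimension $n$ with an extremal K\"ahler metric $\omega_0$ in $c_1(L)$. Extending Donaldson's construction \cite{Don} for constant scalar curvature, Mabuchi \cite[Theorem B]{M1} found a formal power series in $q=1/m$ whose $\ell$-th partial sum is a {\it critical metric\/} for $L^m$ relative to a torus, up to an error $A_\ell\,q^{\ell+2}$. Exact critical metrics converging smoothly to $\omega_0$ were later obtained by Sano--Tipler \cite{ST}, Seyyedali \cite{Se} and Mabuchi \cite{M2} (see also \cite{Ha}). These works treat one order at a time. They give no bound for $A_\ell$, and they do not decide whether the series converges.

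In this paper we shall show that the $\ell$-th coefficient, the constant $A_\ell$, and the constant in the remainder with respect to an exact critical metric all grow at most like $C^\ell(\ell!)^2$. A suitable partial sum is therefore accurate to $O(e^{-c\sqrt m})$. We shall then show that this growth is attained in every dimension $n\geq3$. In particular the series can diverge, and for $n\geq5$ this happens already in Donaldson's setting. The Bergman kernel of a fixed real analytic metric behaves differently: there the bound $C^\ell(\ell!)^2$ of Hezari--Lu--Xu \cite{HLX} was improved to $C^\ell\ell!$ in \cite{RSV}, \cite{De}, \cite{Ch}. For $n=1$ the series of potentials vanishes. For $n=2$ our upper bounds hold, but we do not know whether they are attained.

\section{Statement of results}

Put $V_m:=H^0(M,L^m)$ and $q:=1/m$. As in \cite{M1}, $H$ is the maximal connected linear algebraic subgroup of $\operatorname{Aut}^0(M)$, and its action is assumed to be lifted to $L$. For a positively curved metric $h$ on $L$, locally equal to $e^{-\phi}$, we write
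$$
\omega=c_1(L;h),\quad g=(\phi_{i\bar j}),\quad dv=\omega^n/n!,\quad
\sigma=-g^{\bar ji}\partial_i\partial_{\bar j}\log\det g .
$$
We fix an extremal metric $\omega_0=c_1(L;h_0)$. By Calabi \cite{Ca}, the identity component $K$ of its isometry group in $H$ is a maximal compact subgroup of $H$. Let $\mathfrak z$ be the center of the Lie algebra of $K$, and put $\mathfrak a:=\sqrt{-1}\,\mathfrak z$. For $\eta\in\mathfrak a$ let $\gamma_\eta:=\exp(\eta/2)$. The real vector field generating $s\mapsto\gamma_{s\eta}$ is also denoted by $\eta$. For $K$-invariant $h$ and $u$, we set
$$
\theta_\eta(h):=-\frac{d}{ds}\Big|_{s=0}\log(\gamma_{s\eta}^*h/h),
\qquad\text{so that}\quad \theta_\eta(he^{-u})=\theta_\eta(h)+\eta u .
$$
The number $F(\eta):=\int_M\theta_\eta(h)\,dv$ does not depend on $h$. Let $\mathcal N$ be the span of $1$ and the functions $\theta_\eta(h_0)$. Extremality means that $\sigma/2=\alpha_0+\theta_{\eta_0}(h_0)$ for some $\alpha_0\in\mathbb R$ and $\eta_0\in\mathfrak a$. Let $\D$ be the real Lichn\'erowicz operator of $\omega_0$, whose quadratic form is $\|\bar\partial\operatorname{grad}^{1,0}u\|_{L^2}^2$. The $K$-invariant part of its kernel is $\mathcal N$, and the derivative of $\sigma/2$ at $h_0$ in a $K$-invariant direction $u$ is $-\D u/2+\eta_0u$ (cf.\ \cite{Ca}).

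Write $V_m=\bigoplus V(\chi)$, where $\gamma_\eta^*$ acts on $V(\chi)$ by $e^{\langle\chi,\eta\rangle/2}$, and put $n_\chi:=\dim V(\chi)$. Let $\rho_\chi:=\sum|s_i|^2_{h^m}$, the sum being over an $L^2(h^m,dv)$-orthonormal basis of $V(\chi)$. Differentiating along $\gamma_{s\eta}$, we get
\begin{equation}
(q\eta+\theta_\eta(h))\,\rho_\chi=q\langle\chi,\eta\rangle\,\rho_\chi. \tag{2.1}
\end{equation}
For $\Y\in\mathfrak a$, put $\Psi(h,q):=q^n\sum_\chi\rho_\chi$ and
\begin{equation}
Z(q,h;\Y):=\Psi(h,q)\,(\gamma_\Y^*h/h)^m
=\gamma_\Y^*\Big\{q^n\sum_\chi e^{-\langle\chi,\Y\rangle}\rho_\chi\Big\}. \tag{2.2}
\end{equation}
If this function is constant, then $\omega$ is critical, in the sense of \cite[Definition 2.6]{M1}, relative to any central torus whose Lie algebra contains $\Y$.

Mabuchi's theorem provides $K$-invariant real functions $\varphi_k\perp\mathcal N$, elements $\eta_k\in\mathfrak a$ and numbers $\alpha_k$, $k\geq1$, with the following property. Put
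$$
h(\ell):=h_0\exp\Big(-\sum_{k=1}^\ell q^k\varphi_k\Big),\quad
\Y(\ell):=\sum_{k=0}^\ell q^{k+2}\eta_k,\quad
C_q:=\exp\sum_{k=0}^\infty\alpha_kq^{k+1},
$$
the last being a formal series. Then $Z(q,h(\ell);\Y(\ell))=C_q+O(q^{\ell+2})$ for each $\ell$. More precisely, the recursion in \cite[Section 6]{M1} reads
\begin{equation}
Z(q,h(\ell);\Y(\ell))-C_q=q^{\ell+2}\{\tfrac12\D\varphi_{\ell+1}+\theta_{\eta_{\ell+1}}(h_0)\}+O(q^{\ell+3}), \tag{2.3}
\end{equation}
and it determines the three sequences uniquely. Mabuchi's torus $T$ is the smallest algebraic torus whose Lie algebra contains all the $\eta_k$.

\medskip
{\bf Theorem A.} {\em There exist a constant $A$ and a neighborhood $\Omega$ of the diagonal in $M\times\overline M$ such that:

{\rm(a)} every $\varphi_k$ extends holomorphically to $\Omega$, and $\sup_\Omega|\varphi_k|\leq(Ak^2)^k$;

{\rm(b)} the series $\Y_q:=\sum_{k\geq0}q^{k+2}\eta_k$ and $C_q$ converge near $q=0$;

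{\rm(c)} for all $\ell\geq0$ and $m\geq A(\ell+2)^2$,
$$
\|Z(q,h(\ell);\Y(\ell))-C_q\|_{C^0}\leq\{A(\ell+2)^2q\}^{\ell+2}.
$$}

In the next theorem, the existence of exact solutions is due to Sano--Tipler \cite{ST}. The new point is the estimate (2.4).

\medskip
{\bf Theorem B.} {\em For $m\gg1$ there is a $K$-invariant metric $\hat h_m=h_0e^{-u_m}$ with $Z(q,\hat h_m;\Y_q)=C_q$, hence critical relative to $T$, such that
\begin{equation}
\Big\|u_m-\sum_{k=1}^\ell q^k\varphi_k\Big\|_{C^j}\leq B_j\{B(\ell+1)^2q\}^{\ell+1}
\qquad\text{for all }j,\ell\geq0. \tag{2.4}
\end{equation}
Here $B$ is a constant and $B_j$ depends only on $j$. In particular, for $\ell+1=[\sqrt{m/(eB)}\,]$ the error is $O(e^{-c\sqrt m})$ with $c>0$.}

\medskip
{\bf Theorem C.} {\em For every $n\geq3$ there is a polarized manifold of dimension $n$ with an extremal metric for which
\begin{equation}
\limsup_{k\to\infty}\;k^{-2}\|\varphi_k\|_{C^0}^{1/k}>0. \tag{2.5}
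\end{equation}
For every $n\geq5$ there is such an example with constant scalar curvature and without nonzero holomorphic vector fields.}

\medskip
For these examples $\sum q^k\varphi_k$ diverges for every $q\neq0$. Moreover, none of the squares in (a), (c) and (2.4) can be replaced by a sequence of smaller order. For (2.4) this follows by letting $m\to\infty$. For (c) it follows from (2.3), since the $C^0$-norm of the expression in braces dominates that of $\varphi_{\ell+1}$.

\section{A criterion for the Bergman kernel}

We need an estimate for $\Psi$ which is uniform in the metric. As in \cite{Ch}, we characterize the Bergman kernel by a composition formula. From now on, $c$ and $C$ denote positive constants, independent of $m$ and of the orders of expansion, which may change from line to line.

The metric $h_0$ solves an analytic elliptic equation, and so is real analytic. We write $f(x,\bar y)$ for the holomorphic extension of a real analytic function $f$. A {\it tube\/} is a set $\Omega=\{d(x,y)<{\rm const}\}$ in $M\times\overline M$, where $d$ is the distance of $\omega_0$, and $|f|_\Omega:=\sup_\Omega|f|$. For $h=h_0e^{-u}$, Calabi's diastasis is
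$$
D(x,y):=\phi(x,\bar x)+\phi(y,\bar y)-\phi(x,\bar y)-\phi(y,\bar x).
$$

{\em Definition $3.1$.} For a function $a$ and $w\in\mathbb C^n$, put in local coordinates
$$
J(\varepsilon,w):=\tfrac12\{a(x,\bar x+\varepsilon\bar w)+a(x+\varepsilon w,\bar x)\}\,
e^{-D(x,x+\varepsilon w)/\varepsilon^2}\det g(x+\varepsilon w),
$$
and expand it as a power series in $\varepsilon$. We define $\A_j(u)a$ at $x$ as the integral over $\mathbb C^n$ of the coefficient of $\varepsilon^{2j}$, divided by $\pi^n$.

\medskip
Thus $\A_j(u)a$ is linear in $a$, and is a polynomial in $(\det g)^{-1}$ and the derivatives of $\phi$ and $a$. It is real for real $u$ and $a$, and it also makes sense for small complex $u$. By (3.4) below it does not depend on the coordinates. Computing in normal coordinates, we find
\begin{equation}
\A_0(u)a=a,\qquad \A_1(u)1=-\sigma/2. \tag{3.2}
\end{equation}

{\bf Proposition 3.3.} {\em Given a sufficiently small tube $\Omega$ and $C_0>0$, there exist $\varepsilon_1$, $C$ and a positive integer $\nu$ with the following property. Let $u$, $a$ be real, with $|u|_\Omega\leq\varepsilon_1$ and $|a|_\Omega\leq C_0$. Let $N\geq1$ and $m\geq CN$, and assume that $R_N:=\sum_{j<N}q^j\A_j(u)a-1$ satisfies $|R_N|_\Omega\leq C_0$. Then}
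$$
\|\Psi(h_0e^{-u},q)-a\|_{C^0}\leq C|R_N|_\Omega+C(CNq)^{N/\nu}.
$$

Proof. Take a symmetric cut-off function $\psi(x,y)$, equal to $1$ near the diagonal, on whose support $c\,d^2\leq D\leq Cd^2$.

\smallskip\noindent
{\em Step $1$}: Put $I(x):=m^n\int\psi^2\cdot\frac12\{a(x,\bar y)+a(y,\bar x)\}e^{-mD}dv(y)$. We claim that
\begin{equation}
|I-1-R_N|\leq\epsilon:=(CNq)^N\quad\text{on }M. \tag{3.4}
\end{equation}
Substitute $y=x+\sqrt q\,w$. For a small constant $\kappa$, the function $J$ is holomorphic in $\varepsilon$ on the disc $|\varepsilon|(1+|w|)\leq2\kappa$, and there $|J|\leq Ce^{-c|w|^2}$. Hence the integrand differs from the Taylor polynomial of $J$ of degree $2N-1$ by at most
$$
C\{\sqrt q\,(1+|w|)/\kappa\}^{2N}e^{-c|w|^2}.
$$
If $\sqrt q(1+|w|)\leq\kappa$, this is Cauchy's estimate. Otherwise the integrand and the polynomial obey this bound separately. The odd terms integrate to zero, and (3.4) follows. Since $e^{-cm}\leq(Nq/c)^N$, we may assume that every error $O(e^{-cm})$ below is $O(\epsilon)$, and that $\epsilon\leq1$.

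\smallskip\noindent
{\em Step $2$}: Let $\Pi$ be the orthogonal projection onto $V_m$, and put
$$
(S_as)(x):=m^n\int\psi(x,y)\,a(x,\bar y)\,e^{m\{\phi(x,\bar y)-\phi(y,\bar y)\}}s(y)\,dv(y).
$$
The kernel of $S_a$ has norm $m^n\psi|a|e^{-mD/2}$, so that $\|S_a\|\leq C|a|_\Omega$ by Schur's test. As a section over $M\times\overline M$, this kernel is holomorphic near the diagonal, and its $\bar\partial$ is $O(e^{-cm})$. Its projection to the holomorphic sections is the kernel of $\Pi S_a\Pi$. By H\"ormander's estimate and the mean value inequality,
\begin{equation}
\|S_a-\Pi S_a\Pi\|=O(e^{-cm}),\qquad(\Pi S_a\Pi)(x,x)=m^na(x)+O(e^{-cm}). \tag{3.5}
\end{equation}
For $s\in V_m$ we have $(S_1s)(x)=m^n\int\psi e^{-mD}\tilde s\,dv$, where $\tilde s(y):=s(y)e^{m\{\phi(x,\bar x)-\phi(y,\bar x)\}}$ is holomorphic. Restrict the integral to a small ellipsoid for $g(x)$ centered at $x$, replace $D$ by its quadratic part, and freeze $\det g$ at $x$. By the mean value property the new integral is $(1+O(e^{-cm}))s(x)$. The error is given by a kernel of norm at most $Cm^n(d+md^3)e^{-cmd^2}$. Hence
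\begin{equation}
\|(S_1-1)\Pi\|\leq Cm^{-1/2}. \tag{3.6}
\end{equation}

\noindent
{\em Step $3$}: Put $\mathcal R:=\frac12(S_aS_1+S_1S_a)-S_{1+R_N}$. Its kernel satisfies
\begin{equation}
|\mathcal R(x,z)|\leq Cm^ne^{-cmd(x,z)^2}. \tag{3.7}
\end{equation}
For $x$, $z$ near a given point, we restrict the integrals defining the compositions to a fixed ball on which the cut-offs equal $1$. This gives
$$
\mathcal R(x,z)=m^ne^{m\phi(x,\bar z)}\tilde{\mathcal R}(x,\bar z)+O(e^{-cm}),
$$
where $\tilde{\mathcal R}$ is holomorphic and $|\tilde{\mathcal R}|\leq Ce^{Cmd(x,z)^2}$. On the diagonal, $|\tilde{\mathcal R}|\leq C\epsilon$ by (3.4). Put $o:=(x+z)/2$ and $b:=(x-z)/(2\sqrt{-1})$. Apply the two-constants theorem to $\zeta\mapsto\tilde{\mathcal R}(o+\zeta b,\bar o+\zeta\bar b)$ on the upper half of the disc $|\zeta|<4$. The diameter has harmonic measure at least $1/2$ at $\zeta=\sqrt{-1}$, so that
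$$
|\mathcal R(x,z)|\leq Cm^n\epsilon^{1/2}e^{Cmd(x,z)^2}.
$$
For large $C$ this also holds when $x$ and $z$ are not close, because $\epsilon\geq e^{-cm}$. A weighted geometric mean of this bound and (3.7) gives $|\mathcal R|\leq Cm^n\epsilon^{1/\nu}e^{-cmd^2}$ for some $\nu$. Thus $\|\mathcal R\|\leq C\epsilon^{1/\nu}$.

\smallskip\noindent
{\em Step $4$}: On $V_m$, put $X:=\Pi(S_a-1)\Pi$ and $S:=\Pi S_1\Pi$. By (3.5),
$$
\tfrac12(XS+SX)=\Pi(S_{R_N}+\mathcal R)\Pi+O(e^{-cm}).
$$
Since $\|S-1\|\leq1/2$ by (3.6), we get $\|X\|\leq C(|R_N|_\Omega+\epsilon^{1/\nu})$. On the diagonal, the kernel of $X$ equals $m^n(a-\Psi)+O(e^{-cm})$, and it is bounded by $\|X\|m^n\Psi$. As $\Psi\leq C$, the proposition follows.

\section{Analytic norms}

To obtain the exact exponent in Theorem A, we must invert $\D$ without shrinking the complex domain. For this we use the parameter trick of Angenent \cite{An}. Choose smooth vector fields $X_1,\dots,X_s$ spanning every tangent space, and put $\Phi_\zeta(x):=\exp_x(\sum\zeta_iX_i(x))$ for small $\zeta\in\mathbb R^s$. These diffeomorphisms depend analytically on $\zeta$. Cover $M$ by finitely many coordinate balls $U$, each relatively compact in a chart trivializing $L$. For a function $f$ on such a chart, put
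$$
\|f\|_r:=\sup_{|\zeta_i|<r}\|f\circ\Phi_\zeta\|_{C^{1/2}(U)},\qquad
\|f\|'_r:=\sum_{|\beta|\leq4}\|\partial^\beta f\|_r .
$$
Here $\zeta\mapsto f\circ\Phi_\zeta$ is required to extend holomorphically to the complex polydisc, with values in the H\"older algebra $C^{1/2}(U)$. For functions on $M$ we take the maximum over the charts. We fix $r_0\leq1$ so small that the local weights of $h_0$, the functions $(\det g)^{-1}$ for $h_0$, the coefficients of the fields in $\mathfrak a$ and the elements of $\operatorname{Ker}\D$ have finite norms.

The norm $\|\ \|_r$ is submultiplicative. Since $\zeta\mapsto\Phi_\zeta(x)$ is a submersion, we have $|f|_\Omega\leq\|f\|_r$ for a tube $\Omega$ depending only on $r$. For the same reason, $(\partial_kf)\circ\Phi_\zeta$ is a combination of the $\zeta$-derivatives of $f\circ\Phi_\zeta$, with coefficients holomorphic in $\zeta$. Hence $\|\partial_kf\|_{r-\delta}\leq C\delta^{-1}\|f\|_r$, and by iteration
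\begin{equation}
\|\partial^\beta f\|_{r-\delta}\leq\beta!\,(C/\delta)^{|\beta|}\|f\|_r,\qquad0<\delta<r\leq r_0. \tag{4.1}
\end{equation}

{\bf Lemma 4.2.} {\em Let $P$ be the orthogonal projection onto $\operatorname{Ker}\D$. If $r_0$ is small, then $\|(\D+P)^{-1}f\|'_r\leq C\|f\|_r$ for all $r\leq r_0$.}

\medskip
Proof. Conjugate $\D+P$ by $\Phi_\zeta^*$. The coefficients of $\D$, the elements of its kernel and $dv$ are real analytic. So we obtain a holomorphic family of operators $C^{4,1/2}(M)\to C^{1/2}(M)$. It is invertible at $\zeta=0$ by Schauder theory, and hence has a bounded holomorphic inverse near $0$. Apply this inverse to $f\circ\Phi_\zeta$ and use the chain rule.

\medskip
{\bf Lemma 4.3.} {\em If $r_0$ and $\varepsilon_0$ are small, then for $\|u\|'_r<\varepsilon_0$, $0<\delta<r\leq r_0$ and $j\geq0$,}
$$
\|\A_j(u)a\|_{r-\delta}\leq C^{j+1}j!\,\delta^{-2j}\|a\|_r,\qquad
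\|\A_{j+1}(u)1\|_{r-\delta}\leq C^{j+1}(j+1)!\,\delta^{-2j}.
$$

Proof. Fix $\zeta$ in the polydisc of radius $r-\delta$. We compose the Taylor coefficients of $\phi$ and $a$ with $\Phi_\zeta$, and work in the algebra $C^{1/2}(U)$. By (4.1), a Taylor coefficient of $\phi$ of order $p\geq1$ has norm at most $C^p\delta^{-\max(p-4,0)}$. On the circle $|\varepsilon|=\kappa\delta/(1+|w|)$, with $\kappa$ small, we can therefore write
$$
\varepsilon^{-2}D=g(w,\bar w)+\varepsilon D_3+D',\qquad
\det g(x+\varepsilon w)=\det g+\varepsilon G_1+G',
$$
where $D_3$, $G_1$ are independent of $\varepsilon$, and
$$
\|\varepsilon D_3\|\leq C\kappa\delta|w|^2,\quad\|D'\|\leq C\kappa\delta^2|w|^2,\quad
\|\varepsilon G_1\|\leq C\delta,\quad\|G'\|\leq C\delta^2 .
$$
Moreover $\|e^{-g(w,\bar w)}\|\leq Ce^{-c|w|^2}$, as $g\circ\Phi_\zeta$ is close to a positive definite matrix. Hence $\|J\|\leq C\|a\|_re^{-c|w|^2}$ on this circle. If $a=1$, then $J$ minus its terms of degree $\leq1$ in $\varepsilon$ has norm at most $C\delta^2e^{-c|w|^2}$. Both bounds now follow from Cauchy's estimate and $\int(1+|w|)^{2j}e^{-c|w|^2}dw\leq C^{j+1}j!$.

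\section{Proof of Theorem A}

\noindent
{\em Step $1$}: We first rewrite the equation. For $h=h_0e^{-u}$, $\Y=q^2\eta$ and a constant $\alpha$, integration along $\gamma_{s\Y}$ gives $Z(q,h;\Y)=e^{q\alpha}e^{-qf}\,\Psi(h,q)$, where
\begin{equation}
f=\alpha+\int_0^1\gamma^*_{s\Y}\theta_\eta(h)\,ds
=\alpha+\sum_{i\geq1}\frac{q^{2i-2}}{i!}\,\eta^{i-1}\{\theta_\eta(h_0)+\eta u\}. \tag{5.1}
\end{equation}
In view of Proposition 3.3, we couple this with the formal equation
\begin{equation}
q^{-1}\Big\{\sum_{j\geq0}q^j\A_j(u)e^{qf}-1\Big\}=0. \tag{5.2}
\end{equation}
The unknown is $w:=(u,\,\eta-\eta_0,\,\alpha-\alpha_0,\,f-f_0)$, where $f_0:=\alpha_0+\theta_{\eta_0}(h_0)$, the functions $u$ and $f$ are $K$-invariant, and $u\perp\mathcal N$. We allow complex values. We define $\|w\|_r$ by using $\|\ \|'_r$ for $u$ and $\|\ \|_r$ for $f$. The system (5.2), (5.1) has the form $\sum_{j\geq0}q^j\mathcal G_j(w)=0$, where by (3.2)
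$$
\mathcal G_0(w)=\big(f-\sigma/2,\;f-\alpha-\theta_\eta(h_0)-\eta u\big),\qquad\mathcal G_0(0)=0 .
$$
For $j\geq1$, the first component of $\mathcal G_j$ is $\A_{j+1}(u)1+\sum_{i=1}^{j+1}\A_{j+1-i}(u)f^i/i!$. The $\mathcal G_j$ are holomorphic on a ball $\|w\|_r<\varepsilon_0$, and by (4.1) and Lemma 4.3 they satisfy there
\begin{equation}
\|\mathcal G_0(w)\|_r\leq C,\qquad\|\mathcal G_j(w)\|_{r-\delta}\leq(Cj/\delta)^{2j}\quad(j\geq1). \tag{5.3}
\end{equation}
The difference of the two components of $d\mathcal G_0(0)\dot w$ is $\frac12\D\dot u+\theta_{\dot\eta}(h_0)+\dot\alpha$, and the second component then determines $\dot f$. So, by Lemma 4.2, $d\mathcal G_0(0)$ has an inverse which is bounded uniformly in $r$. Thus there is a unique formal solution $w=\sum_{k\geq1}q^kw_k$, and it is real.

\smallskip\noindent
{\em Step $2$}: We estimate $w_k$ by Nagumo's method of majorants. Let $\mathcal G_j^{(p)}$ be the symmetric $p$-linear term of the Taylor series of $\mathcal G_j$ at $0$. By Cauchy's estimate it obeys (5.3) with an extra factor $C^p$. We have
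$$
d\mathcal G_0(0)w_k=-\sum\mathcal G_j^{(p)}(w_{k_1},\dots,w_{k_p}),
$$
summed over $j+k_1+\dots+k_p=k$ with $j\geq1$, or with $j=0$ and $p\geq2$. Put
$$
x_k:=\sup_{0<r<r_0}\{(r_0-r)/k\}^{2k}\|w_k\|_r .
$$
In a term with index $j$ we take $\delta:=(r_0-r)j/k$. Then $j/\delta=k/(r_0-r)$ if $j\geq1$. Since $k_i\leq k-j$, we also have $\|w_{k_i}\|_{r+\delta}\leq x_{k_i}\{k/(r_0-r)\}^{2k_i}$. Consequently
$$
x_k\leq C\sum C^{j+p}x_{k_1}\cdots x_{k_p}.
$$
So $\sum x_kq^k$ is majorized by the solution $x(q)$, with $x(0)=0$, of
$$
x=C\sum_{p\geq2}(Cx)^p+C\sum_{j\geq1}\sum_{p\geq0}(Cq)^j(Cx)^p .
$$
This solution is holomorphic near $0$ by the implicit function theorem. Hence, with $r_1:=r_0/2$,
\begin{equation}
\|w_k\|_{r_1}\leq(Ck^2)^k. \tag{5.4}
\end{equation}

\noindent
{\em Step $3$}: Let $\Omega$ be the tube associated with $r_1/4$, and let $\nu$ be as in Proposition 3.3. Fix $\ell$ and put $N:=\nu(\ell+2)$. Let $u$, $\eta$, $\alpha$ be the partial sums of order $\ell$ of the formal solution, and let $q$ range over the complex disc $|q|\leq\kappa/N^2$. By (5.4), $\|u\|'_{r_1}=O(\kappa)$, and $\eta$, $\alpha$ are bounded. Define $f$ by (5.1). For small $\kappa$ this series is bounded in $\|\ \|_{r_1/2}$, by (4.1). Put $a:=e^{qf}$. By Lemma 4.3,
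$$
R_N(q)=\sum_{j<N}q^j\A_j(u)a-1
$$
is holomorphic in $q$, and is bounded in $\|\ \|_{r_1/4}$ independently of $\ell$. By (5.2) it vanishes to order $\ell+2$ at $q=0$. The Schwarz lemma gives $|R_N|_\Omega\leq C(N^2|q|/\kappa)^{\ell+2}$. We now take $q=1/m$ and apply Proposition 3.3. Since $Z=e^{q\alpha}\Psi/a$, we obtain
\begin{equation}
\|Z(q,h_0e^{-u};q^2\eta)-e^{q\alpha}\|_{C^0}\leq\{C(\ell+2)^2q\}^{\ell+2},\qquad m\geq C(\ell+2)^2. \tag{5.5}
\end{equation}
By uniqueness, our formal solution is therefore the one of Section 2. Now (5.4) proves (a), and (c) will follow from (5.5) and (b).

\smallskip\noindent
{\em Step $4$}: For $y\in\mathfrak a$, put $G(q,y):=q^n\sum n_\chi e^{-q\langle\chi,y\rangle}$. By Kodaira vanishing and the equivariant Riemann--Roch formula \cite[Chapter 8]{BGV}, we have for $m\gg1$ and small $y$
$$
G(q,y)=\sum_{i=0}^nq^i\int_Me^{-\theta_y(h_0)}\frac{\omega_0^{n-i}}{(n-i)!}\wedge\operatorname{Td}_i(qy).
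$$
Here $\operatorname{Td}_i$, the part of form degree $2i$ of the equivariant Todd form, is analytic near $0\in\mathfrak a$. So $G$ extends analytically to a neighborhood of $(0,0)$, and $G(0,y)=\int e^{-\theta_y(h_0)}dv$. Consider the following equations for $(y,\Gamma)$ (cf.\ the optimal weight of \cite{ST}):
\begin{equation}
G(q,y)=\Gamma\int_Mdv,\qquad-\partial_\xi G(q,y)=\Gamma F(\xi)\quad(\xi\in\mathfrak a). \tag{5.6}
\end{equation}
At $q=0$ they have the solution $(0,1)$. The Jacobian there is minus the Gram matrix of $\mathcal N$, so this solution extends analytically in $q$.

For $E:=q^n\sum e^{-q\langle\chi,y\rangle}\rho_\chi$, the identity (2.1) gives
$$
G=\int_ME\,dv,\qquad-\partial_\xi G=\int_M(q\xi+\theta_\xi(h))E\,dv .
$$
Use (2.2) and (5.5), and integrate by parts. We find that $(q\eta,e^{q\alpha})$ solves (5.6) up to $O(q^{\ell+2})$. As $\ell$ is arbitrary, $(\Y_q/q,C_q)$ is the Taylor series of the analytic solution of (5.6). This proves (b), and completes the proof of Theorem A.

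\section{Proof of Theorem B}

We perturb a partial sum of order about $\sqrt m$, by the method of Donaldson \cite{Don} and Phong--Sturm \cite{PS}. The error is so small that powers of $m$ do no harm.

\smallskip\noindent
{\em Step $1$}: Let $\ell_m$ be the largest integer with $2e^2A(\ell_m+2)^2\leq m$, and put $h':=h(\ell_m)$. For $k\leq\ell_m$, each term of the sequence $(Ak^2q)^k$ is at most half of the preceding one. Hence $h'\to h_0$ smoothly. Put $b_\chi:=q^ne^{-\langle\chi,\Y_q\rangle}/C_q=q^n(1+O(q))$, and let $\mathsf b$ act on $V(\chi)$ as $b_\chi$. By (5.6),
\begin{equation}
\sum n_\chi b_\chi=\int_Mdv,\qquad\sum n_\chi b_\chi\langle\chi,\xi\rangle=mF(\xi). \tag{6.1}
\end{equation}
By Theorem A, $E:=\sum b_\chi\rho_\chi(h')$ equals $1+O(e^{-c\sqrt m})$.

For a $K$-invariant Hermitian form $\HH$ on $V_m$ with orthonormal basis $\{s_i\}$, define $h_\HH$ by $\sum|s_i|^2_{h_\HH^m}=1$. Define the operator $\mathsf M(\HH)$ by
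$$
\HH(\mathsf M(\HH)s,s')=\int_M(s,s')_{h^m_\HH}\,dv_\HH .
$$
If $\mathsf M(\HH)=\mathsf b$, then $\sum b_\chi\rho_\chi(h_\HH)=1$, which is the required equation.

Let $\HH_0(s,s'):=(\mathsf b^{-1}s,s')_{L^2(h')}$. For a $K$-invariant self-adjoint operator $X$, put $\HH_X:=\HH_0(e^{-X}\cdot,\cdot)$ and $\|X\|^2:=\tr X^2$. If $Xs_i=\lambda_is_i$ for an $\HH_0$-orthonormal basis, then
$$
(h'/h_{\HH_X})^m=E+\sum(e^{\lambda_i}-1)|s_i|^2_{h'^m}.
$$
Cauchy's estimate on balls of radius $1/m$ gives
$$
\Big\|\sum t_i|s_i|^2_{h'^m}\Big\|_{C^j}\leq C_jm^{2n+j}\max|t_i| .
$$
We apply this to the last sum, and also to $E$. For $E-1$ we then interpolate between $C^0$ and $C^{2j}$. For $\|X\|\leq q^{2n+1}$ we obtain
\begin{equation}
\|m\log(h'/h_{\HH_X})\|_{C^j}\leq C_jm^{C_j}(\|X\|+e^{-c\sqrt m}), \tag{6.2}
\end{equation}
with $c$ independent of $j$. Hence $\|\mathsf M(\HH_0)-\mathsf b\|\leq Ce^{-c\sqrt m}$. Moreover, we can fix $p$ such that, uniformly for $\|X\|\leq q^p$, we have $h_{\HH_X}\to h_0$ in $C^4$ and $\mathsf M(\HH_X)\geq q^n/2$.

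\smallskip\noindent
{\em Step $2$}: Let $\mathcal E$ be the functional whose derivative at $h$ along $he^{-tu}$ is $\int u\,dv$, and put
$$
\Lambda(\HH):=m\,\mathcal E(h_\HH)+\sum b_\chi\log\det\HH|_{V(\chi)} .
$$
Up to normalization, the first term is the logarithm of the Chow norm \cite{Zh}. Let $\mathcal X$ be the vector field induced by $X$ on projective space, and split it along $M$ as $\mathcal X^T+\mathcal X^\perp$. Put $\hat X:=\sum\lambda_i|s_i|^2_{h^m_\HH}$ for an $\HH$-orthonormal eigenbasis of $X$. Then $\mathcal X^T=q\operatorname{grad}^{1,0}\hat X$, and
\begin{equation}
\widehat{X^2}=\hat X^2+q|\partial\hat X|^2+|\mathcal X^\perp|^2. \tag{6.3}
\end{equation}
Differentiating along $\HH=\HH_{tX}$, we get (cf.\ \cite{Zh}, \cite{PS})
$$
\frac{d\Lambda}{dt}=\tr X(\mathsf M(\HH)-\mathsf b),\qquad
\frac{d^2\Lambda}{dt^2}=\int_M|\mathcal X^\perp|^2dv_\HH .
$$
Let $\mathfrak n$ be the space of operators $X'$ acting on $V(\chi)$ as $\alpha+\langle\chi,\xi\rangle$, with $\alpha\in\mathbb R$ and $\xi\in\mathfrak a$. Their vector fields are tangent to $M$, and $\hat X'=\alpha+m\theta_\xi(h_\HH)$. They commute with $X$, and (6.1) shows that $\Lambda(\HH_{X+X'})=\Lambda(\HH_X)$.

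Assume that $X\perp\mathfrak n$ and $\|tX\|\leq q^p$. The second fundamental form of $M$ is bounded, by the Gauss equation and the $C^4$-bound on $h_\HH$. Since $\mathcal X$ is holomorphic, this gives $|\bar\partial\mathcal X^T|\leq C|\mathcal X^\perp|$. Choose $X'\in\mathfrak n$ such that $\hat X-\hat X'\perp\mathcal N$ in $L^2(\omega_0)$. The elliptic estimate for $\D$ persists under a small $C^4$-perturbation of $h_0$. Hence, in the Sobolev norm,
$$
\|\hat X-\hat X'\|_{W^{2,2}}\leq C\|\bar\partial\operatorname{grad}^{1,0}\hat X\|_{L^2}\leq Cm\|\mathcal X^\perp\|_{L^2}.
$$
Integrating (6.3) for $X-X'$, we obtain
$$
\tfrac12q^n\|X\|^2\leq\tr\{(X-X')^2\mathsf M(\HH)\}\leq Cm^2\,\frac{d^2\Lambda}{dt^2}.
$$

\noindent
{\em Step $3$}: On the ball $\{X\perp\mathfrak n,\ \|X\|\leq q^p\}$ we now have
$$
\Lambda(\HH_X)-\Lambda(\HH_0)\geq c\,q^{n+2}\|X\|^2-Ce^{-c\sqrt m}\|X\| .
$$
So the minimum is attained at an interior point, where $\|X\|\leq Cm^{n+2}e^{-c\sqrt m}$. By the invariance under $\mathfrak n$, the form $\HH_X$ is critical for $\Lambda$ among all $K$-invariant forms. As $\mathsf M(\HH_X)-\mathsf b$ is itself $K$-invariant, it vanishes. Put $\hat h_m:=h_{\HH_X}$. By (6.2), after decreasing $c$,
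$$
\Big\|u_m-\sum_{k\leq\ell_m}q^k\varphi_k\Big\|_{C^j}\leq C_je^{-c\sqrt m}.
$$
For $\ell\leq\ell_m$, the estimate (2.4) follows from this, from Theorem A(a), and from the inequalities
$$
\sum_{k=\ell+1}^{\ell_m}(Ak^2q)^k\leq2\{A(\ell+1)^2q\}^{\ell+1},\qquad
e^{-c\sqrt m}\leq\{4(\ell+1)^2q/c^2\}^{\ell+1}.
$$
For $\ell>\ell_m$, we may take $B\geq2A$ so large that $x:=B(\ell+1)^2q\geq1$. Then $\sum_{k\leq\ell}(Ak^2q)^k\leq x^{\ell+1}$, and (2.4) holds again, as required.

\section{Proof of Theorem C}

We use Calabi's ansatz, for which we refer to \cite{HS}, \cite{ACGT}. For suitable data, the leading singularity of the $k$-th coefficient at a point outside the moment interval will obey a linear recursion.

\smallskip\noindent
{\em Step $1$}: For $1\leq i\leq n-1$, let $\Sigma_i$ be a curve of genus $g_i\geq2$. Let $L_i$ be a line bundle of degree $d_i>0$ on it, with local weights $\psi_i$ whose curvature form is a hyperbolic metric. The number $\kappa_i:=(1-g_i)/d_i$ can be any negative rational number. Choose distinct polynomials $l_i=a_i+e_i\tau$, with integers $a_i\geq2$ and $e_i=\pm1$, and put $p:=\prod l_i$. Over $\prod\Sigma_i$, set
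$$
L_\pm:=\bigotimes_{e_i=\pm1}L_i,\qquad M:=\mathbb P(L_+\oplus L_-),\qquad
L:=\mathcal O(2)\otimes\bigotimes L_i^{a_i-1}.
$$
The circle $K$ acts on the fibers. For a generator $\xi$ of $\mathfrak a$, the weights on $V_m$ are $j=-m,\dots,m$. For $m\gg1$ their multiplicities are $\prod d_i(ma_i+e_ij+\kappa_i)$.

Let $t$ be the logarithm of the squared fiber norm, so that $\xi=\partial_t$. We consider metrics with weight $\phi=\Phi(t)+\sum a_i\psi_i$. Then $\tau:=\Phi'(t)=\theta_\xi(h)$ ranges over $[-1,1]$, and the {\it profile\/} $\Theta$ is defined by $\Theta(\tau)=\Phi''(t)$. The profiles of smooth metrics are exactly the smooth functions on $[-1,1]$ which are positive inside and satisfy $\Theta(\pm1)=0$, $\Theta'(\pm1)=\mp1$. The push-forward of $dv$ by $\tau$ is $(\prod d_i)\,p\,d\tau$, and
\begin{equation}
\sigma/2=\sum\kappa_i/l_i-(p\Theta)''/(2p). \tag{7.1}
\end{equation}

Assume that $h_0$ is extremal and of this form, with moment map $\tau_0$ and profile $\Theta_0$. Local holomorphic isometries preserving $\tau_0$ act transitively on its level sets. Hence the operators of Section 5 preserve the class of functions of $\tau_0$. Being self-adjoint, $\D$ commutes with averaging over the level sets. By induction, every $\varphi_k$ is a function of $\tau_0$. For such a function $u$, the profile of $h_0e^{-u}$ is given by
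\begin{equation}
\tau=\tau_0+\Theta_0(\tau_0)u'(\tau_0),\qquad\Theta(\tau)=\Theta_0(\tau_0)\,d\tau/d\tau_0. \tag{7.2}
\end{equation}
So $u=\sum q^k\varphi_k$ defines a formal profile $\Theta=\sum q^k\Theta_k$. For $k\geq1$, both $\Theta_k$ and $\Theta_k'$ vanish at $\pm1$.

\smallskip\noindent
{\em Step $2$}: We derive an equation for $\Theta$. Identify $\mathfrak a$ with $\mathbb R$ by means of $\xi$, write $\partial:=d/d\tau$, and put
$$
W=\sum q^kW_k:=\exp\Big\{-\sum_{k\geq0}q^{k+1}(\alpha_k+\eta_k\tau)\Big\}\prod(l_i+q\kappa_i).
$$
For a polynomial $P$, apply $P(q\xi+\tau)$ to the sum in braces in (2.2), and integrate over $M$. By (2.1), Theorem A and integration by parts, we have to all orders in $q$
\begin{equation}
q\sum_{j=-m}^mW(qj)P(qj)=\int_{-1}^1\{P(\tau+q\Theta\partial)1\}\,p\,d\tau. \tag{7.3}
\end{equation}
Since $\tau+q\Theta\partial=e^{-m\Phi}(q\partial_t)e^{m\Phi}$, we have $P(\tau+q\Theta\partial)1=\sum\mu_rP^{(r)}/r!$, where
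\begin{equation}
\sum_{r\geq0}\mu_r\frac{\zeta^r}{r!}=\exp\sum_{i\geq2}\frac{\zeta^i}{i!}(q\Theta\partial)^{i-1}\tau. \tag{7.4}
\end{equation}
Expand the left-hand side of (7.3) by the Euler--Maclaurin formula. At each order we get an identity of distributions on $[-1,1]$, which by density holds for all smooth $P$. Taking $P$ supported in $(-1,1)$, we find $\sum(-\partial)^r(\mu_rp)/r!=W$. Here $\mu_0=1$ and $\mu_1=0$. Integrating twice, we obtain
\begin{equation}
\sum_{r\geq2}\frac{(-1)^r}{r!}\,\partial^{r-2}(\mu_rp)=\sum_{k\geq0}q^{k+1}N_k, \tag{7.5}
\end{equation}
where $N_k''=W_{k+1}$. Thus $N_k$ is a polynomial of degree at most $n+k+2$.

By (7.4), the coefficient of $q^{k+1}$ on the left is $p\Theta_k/2$ plus a sum of terms of the following type:
\begin{enumerate}
\item[$(*)$] a constant times a product of $p$ and $\Theta_{k_1},\dots,\Theta_{k_j}$, carrying $2j-2$ derivatives in all, where $j\geq2$ and $j+\sum k_i=k+1$.
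\end{enumerate}
By induction, $\Theta_k$ is a rational function. It has poles of order at most $3k+1$ at the zeros of $p$, a pole of order at most $k+3$ at infinity, and no others. Hence
\begin{equation}
p^{3k+1}\Theta_k\text{ is a polynomial of degree at most }C(k+1). \tag{7.6}
\end{equation}

\noindent
{\em Step $3$}: Suppose now that $p$ has a zero $\tau_*$ such that
\begin{equation}
\Theta_0\text{ is regular at }\tau_*,\quad\lambda:=\Theta_0(\tau_*)\neq0,\quad\Theta_1\text{ has a pole at }\tau_*. \tag{7.7}
\end{equation}
Put $x:=\tau-\tau_*$. We claim that $\Theta_k=y_kx^{1-2k}+O(x^{2-2k})$ for $k\geq1$. Indeed, a term $(*)$ with all $k_i=0$ is regular at $\tau_*$. By induction, a term with exactly $s\geq1$ nonzero indices is $O(x^{s+1-2k})$. This proves the claim, and $y_1\neq0$ by (7.7).

For $k\geq2$, only the terms with $s=1$ contribute to $y_k$. In them we may replace $\Theta_0$ by $\lambda$, and $p$ by $p'(\tau_*)x$. Therefore $Y:=\sum y_kq^kx^{1-2k}$ solves the linearization of $\sum(-\partial)^r(\mu_rx)/r!$ at $\Theta=\lambda$. The linearization of (7.4) is
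$$
e^{q\lambda\zeta^2/2}\sum_{j\geq0}\frac{\zeta^{j+2}}{(j+2)!}\,q(q\lambda)^j\partial^jY .
$$
Cancelling the invertible operator $e^{q\lambda\partial^2/2}$, we get
$$
\sum_{j\geq0}\frac{(-q\lambda)^j}{(j+2)!}\,\partial^{j+2}(x\,\partial^jY)=0 .
$$
Write $y_{k+1}=(2k)!\,\lambda^kz_k$, and observe that
$$
\partial^{j+2}(x\,\partial^jx^{-1-2k})=\frac{(2k+2j+1)!}{(2k)!}\,(2k+j)\,x^{-2k-2j-2}.
$$
The equation becomes $\sum_{j+k=i}(-1)^j(2k+j)z_k/(j+2)!=0$ for all $i$. In terms of
$$
z(\zeta):=\sum z_k\zeta^k,\qquad\mathsf e(\zeta):=\frac{e^{-\zeta}-1+\zeta}{\zeta^2},
$$
this says that $2\mathsf ez'+\mathsf e'z=0$, that is, $z^2\mathsf e=y_1^2/2$. The entire function $\mathsf e$ has a zero. Otherwise it would be of the form $e^{a+b\zeta}$ by Hadamard's theorem, whereas $\mathsf e\sim1/\zeta$ as $\zeta\to+\infty$. So $z$ is not entire, and
\begin{equation}
\limsup_{k\to\infty}k^{-2}|y_k|^{1/k}>0. \tag{7.8}
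\end{equation}

\noindent
{\em Step $4$}: We show that (7.7) implies (2.5). For contradiction, assume that $\|\varphi_k\|_{C^0}^{1/k}=o(k^2)$. By Theorem A(a) and the two-constants theorem, the same estimate holds for the supremum of $|\varphi_k|$ on a fixed complex disc around $\tau_0=0$. Fix $R>0$. As $N\to\infty$, the sum $u=\sum_{k\leq N}q^k\varphi_k$ tends to zero on this disc, uniformly for complex $|q|\leq R/N^2$. For large $N$, the profile (7.2) is therefore holomorphic and uniformly bounded for such $q$ and for $\tau$ in a fixed smaller disc $\Delta$. By Cauchy's estimate, $\sup_\Delta|\Theta_N|\leq C(N^2/R)^N$.

By (7.6) and Bernstein's inequality for the growth of polynomials, $|\Theta_N|\leq C^N\sup_\Delta|\Theta_N|$ on a small circle around $\tau_*$. Hence $|y_N|\leq(CN^2/R)^N$ for large $N$, with $C$ independent of $R$. Since $R$ is arbitrary, this contradicts (7.8).

\smallskip\noindent
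{\em Step $5$}: It remains to realize (7.7). Put $Q:=p\Theta_0$. We have $\mu_2=q\Theta$, $\mu_3=q^2\Theta\Theta'$ and $\mu_4=3q^2\Theta^2+O(q^3)$. So (7.5) gives
$$
\tfrac12p\Theta_1=N_1-U,\qquad U:=\tfrac18Q''\Theta_0+\tfrac1{12}Q'\Theta_0'-\tfrac1{24}Q\Theta_0''.
$$
The boundary conditions for $\Theta_0$ and $\Theta_1$ then give
\begin{equation}
N_1(\pm1)=\tfrac1{12}p(\pm1),\qquad N_1'(\pm1)=\mp\tfrac14Q''(\pm1)-\tfrac1{12}p'(\pm1). \tag{7.9}
\end{equation}
We have to check that $N_1(\tau_*)\neq U(\tau_*)$.

\smallskip\noindent
{\em Case $n=3$}: Take $l_1=4-\tau$, $l_2=2-\tau$, $\kappa_1=-209/4$, $\kappa_2=-15/4$, and
$$
\Theta_0=\frac{(1-\tau^2)(1-\tau+\tau^2)}{2(2-\tau)},\qquad\tau_*=4 .
$$
Then $Q''=1+12\tau-30\tau^2+10\tau^3$, and (7.1) gives $\sigma/2=-15-5\tau$. So the metric is extremal, and
$$
N_1''=\kappa_1\kappa_2+(15+5\tau)(\kappa_1l_2+\kappa_2l_1)+\{\tfrac12(15+5\tau)^2-\alpha_1-\eta_1\tau\}\,p .
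$$
Together with (7.9), this shows that for some constants $a$, $b$,
$$
N_1=-\tfrac{67}{24}+\tfrac74\tau+\tfrac{85}{24}\tau^2-\tfrac94\tau^3+(\tau^2-1)^2(\tfrac5{12}\tau^2+b\tau+a).
$$
The values $N_1''(2)=135/16$ and $N_1''(4)=61655/16$ give
$$
44a+136b=-6359/48,\qquad188a+1232b=41257/48 .
$$
Hence $a+4b=-35051/34368$, and $N_1(4)=1187.4\ldots$. On the other hand, at $\tau=4$ we have $\Theta_0=195/4$, $\Theta_0'=223/8$, $Q=0$, $Q'=195/2$ and $Q''=209$. So $U(4)=96005/64>1500$, and (7.7) holds.

\smallskip\noindent
{\em Case $n=5$}: Take $l_1,l_2=5\pm\tau$ with $\kappa_1=\kappa_2=-31/35$, take $l_3,l_4=2\pm\tau$ with $\kappa_3=\kappa_4=-1/28$, and put
$$
\Theta_0=\frac{3(1-\tau^2)}{2(4-\tau^2)},\qquad\tau_*=5 .
$$
Then $Q''=18\tau^2-78$, and (7.1) gives $\sigma=0$. By symmetry $\eta_1=0$ and $N_1$ is even. We have
$$
N_1''=\frac{86929-15401\tau^2}{19600}-\alpha_1p,\qquad N_1(1)=6,\qquad N_1'(1)=\frac{39}2 .
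$$
Hence $\alpha_1=-0.16929\ldots$ and $N_1(5)=54.38\ldots$. At $\tau=5$ we have $\Theta_0=12/7$, $\Theta_0'=-5/49$, $Q=0$, $Q'=360$ and $Q''=372$. So $U(5)=3756/49>76$, and (7.7) holds.

To remove the vector fields, let $\Sigma_1=\Sigma_2$ be an unramified double cover, with involution $\iota$, of a curve of genus $32$. Let $L_1=L_2$ be the pull-back of a bundle of degree $35$. Let $\Sigma_3=\Sigma_4$ have genus $2$, and let $L_3=L_4$ have degree $28$. The map
$$
(x_1,x_2,x_3,x_4)\mapsto(x_2,\iota x_1,x_4,x_3)
$$
generates a free action of $\mathbb Z/4$ on the base, exchanging $L_+$ and $L_-$. This action lifts to $(M,L,h_0)$, with $\Phi$ chosen even, and sends $\xi$ to $-\xi$. Neither $L_+\otimes L_-^{-1}$ nor its dual has a nonzero section, so the holomorphic vector fields on $M$ are the multiples of the fiber Euler field. Hence the quotient is a scalar-flat polarized manifold without nonzero holomorphic vector fields. By uniqueness, the $\varphi_k$ are invariant and the $\eta_k$ vanish. Since (5.1) and (5.2) are local, the $\varphi_k$ descend to the coefficients for the quotient, which therefore satisfies (2.5).

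\smallskip
Finally, taking the product with a hyperbolic curve multiplies $\Psi$ by a constant, to all orders in $q$. This leaves the $\varphi_k$ unchanged and creates no holomorphic vector fields. We thus obtain examples in all higher dimensions, and the proof of Theorem C is complete.

\end{document}
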